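\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\theoremstyle{definition}
\newtheorem*{DEF}{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Complexity of BFGS without Line Searches]{The BFGS Method: Nearly Optimal Complexity Without Line Searches for Self-Concordant Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the BFGS method with the curvature-adaptive step size of Gao and Goldfarb on an arbitrary standard self-concordant function of $n$ variables. If the initial optimality gap is $\Delta$, the method reaches accuracy $\varepsilon$ in $\widetilde O(n(1+\Delta))+n\log_2\log_2(1/\varepsilon)$ iterations, plus a term that is logarithmic in the eigenvalues of the initial matrix relative to the initial Hessian. Here $\widetilde O$ hides a factor that grows more slowly than $\log n$. The bound is affine invariant, and involves no strong convexity or Lipschitz constant. We also prove that every deterministic method based on gradients and Hessian-vector products needs $\Omega(n(\Delta+\log\log(1/\varepsilon))/\log n)$ of them, once $\Delta+\log\log(1/\varepsilon)$ exceeds a constant multiple of $\log n$. In this range, adaptive BFGS is therefore optimal up to logarithmic factors in $n$.
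\end{abstract}
\maketitle

\section{Introduction}
This paper is about the number of iterations that a quasi-Newton method needs to minimize a self-concordant function $f$ of $n$ variables. For Newton's method the corresponding theory is classical \cite{NN,N}. From a point with optimality gap $\Delta$, the damped Newton method reaches accuracy $\varepsilon$ in
\begin{equation}\label{newton}
O(\Delta+\log\log(1/\varepsilon))
\end{equation}
iterations, and no other property of $f$ enters the bound.

Gao and Goldfarb \cite{GG}, building on \cite{N,TKC}, carried the damped step over to the BFGS method. Their \emph{curvature-adaptive} step size is computed from one Hessian-vector product and replaces the line search. Their main theorem states that the resulting \emph{adaptive BFGS} method converges $Q$-superlinearly on strongly convex self-concordant functions. It does not bound the number of iterations. Several quantitative results have since been obtained; below, $\kappa$ is the condition number of a smooth, strongly convex objective.
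\begin{enumerate}
\item Rodomanov and Nesterov \cite{RN} show that BFGS with unit steps becomes superlinear after $O(n\log\kappa)$ iterations, provided that it starts close to the minimizer. Rodomanov \cite{R} and Jin, Jiang and Mokhtari \cite{JJM} allow any starting point and use line searches. Their bounds are polynomial in $\kappa$.
\item Yu, Gao and Luo \cite{YGL} treat adaptive BFGS itself, and prove a global rate of the form $(D/k)^k$. The constant $D$ is polynomial in $\kappa$, and also involves the Lipschitz constant of the Hessian and the trace of $\nabla^2f(x_\ast)^{-1}B_0$, where $x_\ast$ is the minimizer and $B_0$ is the initial matrix.
\item Jin and Mokhtari \cite{JM} give affine-invariant rates of the same form for BFGS with a line search on \emph{strongly} self-concordant functions. This smaller class does not contain, for example, $x-\log x$. Their constant involves the same trace, and the cube of the scaled initial gap.
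\item Kumada, Marumo and Takeda \cite{KMT} obtain doubly exponential convergence after $\widetilde O(n+\kappa)$ iterations, for a variant of BFGS that computes extreme generalized eigenvectors of the Hessian at every step. For the classical update, such rates have been known in asymptotic form, with exact or nearly exact line searches \cite{B,S}.
\end{enumerate}

None of these results is an analogue of (\ref{newton}). On the initial level set of a self-concordant function, the Hessian can vary by a factor that is exponential in $\Delta$, so a bound that is polynomial in $\kappa$ need not be polynomial in $n$ and $\Delta$.

We prove such an analogue for the method of \cite{GG}, with no restarts or safeguards. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $\nabla^2f(x_0)^{-1}B_0$, and put
\begin{equation}\label{defK}
K=\sum_{i=1}^n\log\frac{1+\mu_i}{2\sqrt{\mu_i}}+n\ell_n(1+\Delta),\qquad \ell_n=\sqrt{\log(n+2)}\,\log\log(n+2).
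\end{equation}
Our main result, Theorem~\ref{main}, is that on every standard self-concordant function that is bounded below, adaptive BFGS reaches accuracy $\varepsilon$ within
\[
O(K)+n\log_2\log_2(1/\varepsilon)
\]
iterations. After $O(K)$ iterations it converges at the rate $(O(K)/k)^k$, and also $n$-step quadratically. The sum in (\ref{defK}) vanishes if $B_0=\nabla^2f(x_0)$. In the strongly convex setting it is at most $\frac n2\log\kappa$ whenever $B_0$ satisfies the same eigenvalue bounds as the Hessian. For well-conditioned problems of large dimension, the earlier bounds can still be smaller. In terms of $n$, $\Delta$ and $\varepsilon$, however, Theorem~\ref{lower} shows that no deterministic method with the same oracle can improve on ours by more than a factor $O(\ell_n\log n)$, once $\Delta+\log\log(1/\varepsilon)$ exceeds a constant multiple of $\log n$. We do not know how much of this factor BFGS actually loses, and we do not treat the other members of the Broyden class.

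The global analysis has two parts. The first uses the logarithm of the \emph{eccentricity} of Dunagan and Harvey \cite{DH}, which Vladu \cite{V} has used to maintain preconditioners in an interior-point method with a gradient oracle. We show that each BFGS step reduces either this potential or a weighted norm of the gradient. This already gives a bound of order $n^2\Delta$. The second part removes a factor of almost $n$, by showing that the BFGS iterates cannot travel far unless $f$ decreases substantially. It starts from a directional form of the trace identity in Powell's convergence proof \cite{P}.

Sections~\ref{prelim}--\ref{steps} fix the notation and recall what we need about self-concordance and the adaptive step. Sections~\ref{potential} and~\ref{displacement} contain the two parts just described. Section~\ref{bfgs} proves the convergence theorems, and Section~\ref{lowersec} proves the lower bound.

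\section{Preliminaries}\label{prelim}
The gradient and Hessian of $f$ are $g(\cdot)$ and $G(\cdot)$. At an iterate $x_k$ we write $f_k$, $g_k$ and $G_k$. The symbol $\|\cdot\|$ stands for the Euclidean norm and the induced operator norm. The letters $C$ and $c$ denote positive absolute constants that may change between occurrences; constants with subscripts are fixed.

For positive definite matrices $P$ and $Q$, let $\dist(P,Q)$ be the least $\theta\ge0$ such that $e^{-\theta}P\preceq Q\preceq e^\theta P$. This is a metric.

\section{Self-Concordant Functions}\label{scf}
We allow the domain to be a proper subset of $\RR^n$, so that barriers are included.

\begin{DEF}
Let $\DD\subseteq\RR^n$ be open and convex. A function $f\in\mathcal C^3(\DD)$ with $G(x)\succ0$ is \emph{standard self-concordant} if $f(x)\to\infty$ as $x$ approaches any boundary point of $\DD$, and
\[
|\nabla^3f(x)[h,h,h]|\le2\|h\|_x^3,\qquad\text{where }\|h\|_x=\sqrt{h^TG(x)h},
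\]
for all $x\in\DD$ and $h\in\RR^n$. The \emph{Newton decrement} is $\lambda(x)=\sqrt{g(x)^TG(x)^{-1}g(x)}$.
\end{DEF}

Let $\omega(z)=z-\log(1+z)$. We often use the bound $\omega(z)\ge\frac{z^2}{2(1+z)}$ for $z\ge0$.

\begin{LMA}[\S4.1, \cite{N}]\label{facts}
Let $f$ be standard self-concordant, $x\in\DD$, and $r=\|h\|_x$. If $x+h\in\DD$, then
\begin{equation}\label{downf}
f(x+h)\ge f(x)+g(x)^Th+\omega(r).
\end{equation}
If $r<1$, then $x+h\in\DD$ and
\begin{gather}
f(x+h)\le f(x)+g(x)^Th-r-\log(1-r),\label{upf}\\
\frac{r^2}{1+r}\le(g(x+h)-g(x))^Th\le\frac{r^2}{1-r},\label{grad}\\
\dist(G(x),G(x+h))\le-2\log(1-r).\label{hess}
\end{gather}
If $f$ is bounded below, it has a unique minimizer $x_\ast$. Then $f(x)-f(x_\ast)\ge\omega(\lambda(x))$, and $f(x)-f(x_\ast)\le\lambda(x)^2$ whenever $\lambda(x)\le\frac12$.
\end{LMA}

Until the end of Section~\ref{bfgs}, $f$ is standard self-concordant and bounded below. We write $f_\ast=f(x_\ast)$, $\Delta=f_0-f_\ast$ and $\lambda_k=\lambda(x_k)$. Since $\omega(\lambda_0)\le\Delta$, we have $\lambda_0\le1+2\Delta$.

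\section{Curvature-Adaptive Step Sizes}\label{steps}
Adaptive BFGS \cite{GG} starts from any $x_0\in\DD$ and $B_0\succ0$. With $H_k=B_k^{-1}$, it sets
\[
d_k=-H_kg_k,\qquad\rho_k=g_k^TH_kg_k,\qquad\delta_k=\|d_k\|_{x_k},\qquad t_k=\frac{\rho_k}{(\rho_k+\delta_k)\delta_k},
\]
and moves to $x_{k+1}=x_k+s_k$, where $s_k=t_kd_k$. Let $y_k=g_{k+1}-g_k$ and $\gamma_k=y_k^Ts_k$. Since $B_ks_k=-t_kg_k$, the BFGS update can be written as
\begin{equation}\label{update}
B_{k+1}=\bar B_k+\frac{y_ky_k^T}{\gamma_k},\qquad\bar B_k=B_k-\frac{g_kg_k^T}{\rho_k}.
\end{equation}
Here $\bar B_k\succeq0$ and $\bar B_ks_k=0$. We also use the standard identities \cite{NW}
\begin{equation}\label{inverse}
H_{k+1}=\Big(I-\frac{s_ky_k^T}{\gamma_k}\Big)H_k\Big(I-\frac{y_ks_k^T}{\gamma_k}\Big)+\frac{s_ks_k^T}{\gamma_k},\qquad\frac{\det B_{k+1}}{\det B_k}=\frac{\gamma_k}{s_k^TB_ks_k}.
\end{equation}
The method commutes with affine changes of coordinates. If some $g_k$ vanishes, we set all later iterates equal to $x_\ast$. Our bounds are then trivial from that index on, so we assume that the gradients under discussion are nonzero.

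Define
\[
\eta_k=\frac{\rho_k}{\delta_k},\qquad p_k=-g_k^Ts_k,\qquad J_k=\int_0^1G(x_k+\tau s_k)\,d\tau.
\]
Then $y_k=J_ks_k$ and $s_k^TB_ks_k=p_k^2/\rho_k$. The next estimates are essentially those of \cite{GG}.

\begin{LMA}\label{step}
For every $k$, we have $x_{k+1}\in\DD$, $\|s_k\|_{x_k}\le\sqrt{p_k}\le\eta_k\le\lambda_k$, and
\[
p_k=\frac{\eta_k^2}{1+\eta_k},\qquad\frac{p_k}2\le f_k-f_{k+1}\le p_k,\qquad\frac{p_k}{1+2\eta_k}\le\gamma_k\le p_k.
\]
In particular, $\sum_kp_k\le2\Delta$. Each of the numbers $\dist(G_k,G_{k+1})$, $\dist(G_k,J_k)$ and $\log(p_k/\|s_k\|_{x_k}^2)$ lies in $[0,2\sqrt{p_k}]$.
\end{LMA}
\begin{proof}
Omit the index. We have $r=\|s\|_x=\eta/(1+\eta)<1$ and $p=t\rho=(1+\eta)r^2$, and $\eta\le\lambda$ by the Cauchy--Schwarz inequality. The decrease in $f$ is at least $\omega(\eta)\ge p/2$ by (\ref{upf}), and at most $p$ by convexity. The bounds on $\gamma$ are (\ref{grad}). The last claim follows from (\ref{hess}) and $-\log(1-r)=\log(1+\eta)\le\eta/\sqrt{1+\eta}=\sqrt p$.
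\end{proof}

\section{A Potential Function}\label{potential}
We compare $B_k$ with a reference matrix $P\succ0$ that is close to the current Hessian. If $\mu_1,\dots,\mu_n$ are the eigenvalues of $P^{-1}B$, let
\[
\Phi(B,P)=\sum_{i=1}^n\log\frac{1+\mu_i}{2\sqrt{\mu_i}}=\log\det\frac{B+P}2-\frac12\log\det B-\frac12\log\det P.
\]
This is the logarithm of the eccentricity of \cite{DH}, and the sum in (\ref{defK}) is $\Phi(B_0,G_0)$. We measure the gradient by
\[
\sigma_k(P)=g_k^T(B_k+P)^{-1}g_k.
\]

Each term of $\Phi$ is a nonnegative, $\frac12$-Lipschitz function of $\log\mu_i$. Replacing $P$ by $Q$ moves each of the ordered numbers $\log\mu_i$ by at most $\dist(P,Q)$. Hence
\begin{equation}\label{change}
\Phi(B,Q)\le\Phi(B,P)+\frac n2\dist(P,Q),\qquad\sigma_k(Q)\le e^{\dist(P,Q)}\sigma_k(P).
\end{equation}
Since $1+\mu_i\le(1+\mu_i)^2/\mu_i\le4e^{2\Phi(B,P)}$, we also have
\begin{equation}\label{compare}
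\sigma_k(P)\le g_k^TP^{-1}g_k\le4e^{2\Phi(B_k,P)}\sigma_k(P).
\end{equation}

The next lemma shows that a step which hardly reduces $\Phi$ must reduce $\sigma$ by a large factor, provided that the error $\nu$ is small. This error does not involve the dimension.

\begin{LMA}\label{onestep}
Let $P\succ0$ and $\nu=\dist(P,G_k)+2\sqrt{p_k}$. There is a number $\xi\ge0$ such that
\begin{gather}
\Phi(B_{k+1},P)\le\Phi(B_k,P)-\xi+\tfrac32\nu,\label{phidec}\\
\sigma_{k+1}(P)\le8(\xi+2\nu)e^{2\xi+4\nu}\sigma_k(P),\label{sigdec}\\
\sigma_k(P)\le\rho_k\le4e^{2\xi}\sigma_k(P),\qquad s_k^TB_ks_k\le4e^{2\xi+\nu}\gamma_k.\label{aux}
\end{gather}
\end{LMA}
\begin{proof}
Choose coordinates in which $P=I$, omit the index $k$, and write $+$ for $k+1$. Let $\pi=p/\|s\|^2$. By Lemma~\ref{step}, $\pi$ and the eigenvalues of $J$ lie in $[e^{-\nu},e^\nu]$. Define
\[
a=\frac{s^TBs}{\|s\|^2},\qquad b=\frac{s^TB(I+B)^{-1}s}{\|s\|^2},\qquad q=\frac{2b}{\sqrt a},\qquad\xi=-\log q.
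\]
Jensen's inequality gives $b\le a/(1+a)$. Therefore
\begin{equation}\label{qa}
q\le\frac{2\sqrt a}{1+a}\le1,\qquad\max\Big\{1+a,\frac{1+a}a\Big\}\le\frac{(1+a)^2}a\le\frac4{q^2}.
\end{equation}
From $g=-(\pi/a)Bs$ we obtain
\begin{equation}\label{rhosig}
\rho=\frac{\pi^2\|s\|^2}a,\qquad\sigma=\Big(1-\frac ba\Big)\rho\ge\frac{a\rho}{1+a}=\frac{\pi^2\|s\|^2}{1+a}.
\end{equation}
Together with $\gamma\ge e^{-\nu}\|s\|^2$, these relations prove (\ref{aux}).

Let $W=(I+\bar B)^{-1}$, so that $W\preceq I$ and $Ws=s$. Since $\|y\|^2\le e^\nu\gamma$, (\ref{update}) gives
\[
\frac{\det(I+B_+)}{\det(I+B)}=\Big(1-\frac\sigma\rho\Big)\Big(1+\frac{y^TWy}\gamma\Big)\le\frac{2e^\nu b}a.
\]
By (\ref{inverse}), $\det B_+/\det B\ge e^{-\nu}/a$. These two bounds prove (\ref{phidec}).

The Sherman--Morrison formula gives $g^TWg=\sigma/(1-\sigma/\rho)=\pi^2\|s\|^2(1/b-1/a)$. Using $Ws=s$, $g^Ts=-\pi\|s\|^2$ and $1+1/a\ge2/\sqrt a$, we find
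\[
(g+\pi s)^TW(g+\pi s)=\pi^2\|s\|^2\Big(\frac1b-\frac1a-1\Big)\le\pi^2\|s\|^2\frac{2(1-q)}{q\sqrt a}\le\frac{4(1-q)}{q^2}\sigma,
\]
where the last step uses (\ref{rhosig}) and (\ref{qa}). In the same way,
\[
\|y-\pi s\|^2\le\pi^2\|s\|^2(e^{2\nu}-1)^2\le\frac{4(e^{2\nu}-1)^2}{q^2}\sigma.
\]
Now $\sigma_+\le g_+^TWg_+$ and $g_+=(g+\pi s)+(y-\pi s)$. Since $1-q\le\xi$ and $(e^{2\nu}-1)^2\le2\nu e^{4\nu}$, (\ref{sigdec}) follows.
\end{proof}

\begin{DEF}
A \emph{reference sequence} of length $k$ consists of positive definite matrices $P_0,\dots,P_k$ with $P_0=G_0$ and $P_k=G_k$. Its \emph{cost} is
\[
D=\Phi(B_0,G_0)+\sum_{j<k}(\nu_j+n\theta_j),
\]
where $\nu_j=\dist(P_j,G_j)+2\sqrt{p_j}$ and $\theta_j=\dist(P_j,P_{j+1})$.
\end{DEF}

\begin{THM}\label{cost}
Consider a reference sequence of length $k\ge1$ and cost $D$. Let $\xi_j$ be given by Lemma~\ref{onestep} at step $j$ with $P=P_j$. Then
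\[
\Phi(B_k,G_k)+\sum_{j<k}\xi_j\le\frac32D,\qquad\lambda_k^2\le4\lambda_0^2\,e^{7D}\Big(\frac{28D}k\Big)^k.
\]
\end{THM}
\begin{proof}
The first inequality is obtained by summing (\ref{phidec}) and (\ref{change}). It implies that $\sum_j(\xi_j+2\nu_j)\le\frac72D$. By (\ref{sigdec}), (\ref{change}) and the arithmetic-geometric mean inequality,
\[
\sigma_k(G_k)\le\sigma_0(G_0)\exp\Big(2\sum_{j<k}\xi_j+4D\Big)\Big(\frac{28D}k\Big)^k.
\]
Now apply (\ref{compare}) at the indices $0$ and $k$, and use the first inequality again.
\end{proof}

The choice $P_j=G_j$ has cost at most $\Phi(B_0,G_0)+4n\sqrt{2k\Delta}$, which leads to a complexity of order $n^2\Delta$. This choice pays for the whole length of the path. If we instead keep $P_j$ fixed while the iterates stay in a small ball, we pay only for their net displacement.

\section{Displacement of the Iterates}\label{displacement}
An \emph{interval} is a set $A=[a,b)=\{a,\dots,b-1\}$ of consecutive indices. Put
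\[
R(A)=\sum_{k\in A}p_k,\qquad S(A)=\sum_{k\in A}\frac1{\rho_k}.
\]
By Lemma~\ref{step}, $R(A)$ is within a factor $2$ of $f_a-f_b$. If the steps were mutually conjugate, the displacement over $A$ would be about $\sqrt{R(A)}$, however many steps were taken. In this section we prove a substitute for this property.

Since $\bar B_ks_k=0$, any vectors $w,w'$ whose difference is a multiple of $s_k$ satisfy
\begin{equation}\label{energy}
(w')^TB_{k+1}w'-w^TB_kw=\frac{(y_k^Tw')^2}{\gamma_k}-\frac{(g_k^Tw)^2}{\rho_k}.
\end{equation}
We apply this identity first to combinations of future steps, and then to sums of past steps.

\subsection{Nearly Conjugate Steps}
For an interval $A$, let $X_A$ and $Y_A$ be the matrices with columns $s_k/\sqrt{\gamma_k}$ and $y_k/\sqrt{\gamma_k}$, $k\in A$. The matrix $M_A=Y_A^TX_A$ has unit diagonal. Let $U_A$ be its strictly upper triangular part.

\begin{DEF}
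An interval $A=[a,b)$ is a \emph{block} if $R(A)\le\frac1{100}$ and $R(A)\,S(A\setminus\{a\})\le\frac14$.
\end{DEF}

Every subinterval of a block is a block, and so is every singleton $\{k\}$ with $p_k\le\frac1{100}$.

\begin{LMA}\label{block}
If $A=[a,b)$ is a block, then $\|U_A\|\le\sqrt2$ and $\|x_b-x_a\|_{x_a}\le4\sqrt{R(A)}$.
\end{LMA}
\begin{proof}
Write $R=R(A)$ and $U=U_A$. Given $\alpha\in\RR^A$, let $v_k=\sum_{k\le l<b}\alpha_ls_l/\sqrt{\gamma_l}$. Then $v_b=0$ and $(U\alpha)_k=y_k^Tv_{k+1}/\sqrt{\gamma_k}$. Sum (\ref{energy}) over $A$ with $w=v_k$ and $w'=v_{k+1}$. Since $v_a^T\bar B_av_a\ge0$, we obtain
\begin{equation}\label{future}
\|U\alpha\|^2\le\sum_{a<k<b}\frac{(g_k^Tv_k)^2}{\rho_k}.
\end{equation}
On the other hand,
\[
g_{l+1}^Tv_{l+1}-g_l^Tv_l=\frac{p_l}{\sqrt{\gamma_l}}\alpha_l+\sqrt{\gamma_l}\,(U\alpha)_l.
\]
In a block $\eta_l\le\frac12$, so $p_l/2\le\gamma_l\le p_l$. Summing over $k\le l<b$ gives
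\[
|g_k^Tv_k|\le\sqrt R\,(\sqrt2\|\alpha\|+\|U\alpha\|).
\]
Substituting this in (\ref{future}) yields $\|U\alpha\|\le\frac12(\sqrt2\|\alpha\|+\|U\alpha\|)$, which is the first claim.

Now take $\alpha_l=\sqrt{\gamma_l}$. Then $v_a=x_b-x_a$ and $|g_a^Tv_a|\le3R$. Since $f_b\le f_a$, (\ref{downf}) gives $\omega(\|v_a\|_{x_a})\le3R$. Hence $\|v_a\|_{x_a}\le6R+\sqrt{6R}\le4\sqrt R$.
\end{proof}

For a quadratic function $M_A$ is symmetric, and Lemma~\ref{block} bounds all of it. In general we control its asymmetry by a dyadic decomposition, as in the proof of the Rademacher--Menshov inequality.

\begin{LMA}\label{bessel}
There is a constant $c_0>0$ with the following property. Let $m\ge2$, and let $\mathcal A$ be a block with first index $i$, at most $m$ elements, and $R(\mathcal A)\le c_0/\log^2m$. Then, in coordinates in which $G_i=I$, we have $\|M_{\mathcal A}\|\le C$ and $\|Y_{\mathcal A}\|\le C$.
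\end{LMA}
\begin{proof}
Let $R=R(\mathcal A)$ and $\beta=\|X_{\mathcal A}\|$. For a subinterval $A$ with first index $a$, Lemma~\ref{block} and (\ref{hess}) give
\begin{equation}\label{holder}
\|G_k-G_a\|+\|J_k-G_a\|\le C\sqrt{R(A)}\qquad(k\in A).
\end{equation}

Give the index $k$ the weight $p_k/R+1/m$, so that the total weight is at most $2$. We build a tree of intervals with root $\mathcal A$ whose leaves are singletons. An interval with at least two elements is split into a weighted median index and the intervals to its left and right, each of which has at most half the weight; empty intervals are dropped. An internal node $A$ at depth $h$ has weight between $2/m$ and $2^{1-h}$. Thus $R(A)\le2^{1-h}R$, and the tree has height at most $1+\log_2m$.

For a node $A$ with first index $a$, let $E_A=Y_A-G_aX_A$. If $A_1,A_2,\dots$ are its children (there are at most three, and none for a leaf), then (\ref{holder}) gives
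\[
\|E_A\|\le\Big(\sum_j\|E_{A_j}\|^2\Big)^{1/2}+C\beta\sqrt{R(A)}.
\]
As $R(\cdot)$ is additive, induction on the height shows that
\begin{equation}\label{EA}
\|E_A\|\le C\beta\sqrt{R(A)}\log m.
\end{equation}

Let $Z$ be the strictly lower triangular part of $M_{\mathcal A}-M_{\mathcal A}^T$. We have $Z=\sum_AZ_A$, where $A$ runs over the internal nodes and $Z_A$ keeps the entries whose row and column lie in different children of $A$. The matrix $Z_A$ consists of at most three rectangular submatrices of
\[
M_A-M_A^T=E_A^TX_A-X_A^TE_A.
\]
So $\|Z_A\|\le C\beta^2\sqrt{R(A)}\log m$. Nodes of equal depth are disjoint, and therefore
\[
\|Z\|\le\sum_{h\ge0}C\beta^2\sqrt{2^{1-h}R}\,\log m\le C\sqrt{c_0}\,\beta^2.
\]
Finally, $M_{\mathcal A}=I+U_{\mathcal A}+U_{\mathcal A}^T+Z$ and $X_{\mathcal A}^TX_{\mathcal A}=M_{\mathcal A}-E_{\mathcal A}^TX_{\mathcal A}$. By Lemma~\ref{block} and (\ref{EA}), both $\|M_{\mathcal A}\|$ and $\beta^2$ are at most $4+C\sqrt{c_0}\beta^2$. For small $c_0$, both are at most $8$. Then $\|Y_{\mathcal A}\|\le\beta+\|E_{\mathcal A}\|\le C$.
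\end{proof}

We will twice use the following \emph{greedy splitting}. For any $\theta>0$, an interval $A$ can be split into at most $1+2R(A)/\theta$ intervals, each of which is a singleton or has $R\le\theta$. Indeed, if each part in turn is made as long as possible, any two consecutive parts together have $R>\theta$.

\begin{LMA}\label{pump}
Let $m\ge2$, let $A$ be a block with at most $m$ elements, and let $z$ satisfy $\|x_k-z\|_{x_k}\le1$ for all $k\in A$. Then
\[
\sum_{k\in A}\frac{(y_k^T(x_{k+1}-z))^2}{\gamma_k}\le C(1+R(A)\log^2m).
\]
\end{LMA}
\begin{proof}
By greedy splitting, it is enough to bound the sum by $C$ when $A$ is a singleton or $R(A)\le c_0/\log^2m$. For a singleton, use $(y_k^Tw)^2/\gamma_k\le w^TJ_kw\le C\|w\|_{x_k}^2$. In the other case, let $i$ be the first index, choose coordinates with $G_i=I$, and put $\alpha_k=\sqrt{\gamma_k}$. The sum equals
\[
\|Y_A^T(x_i-z)+(M_A-U_A)\alpha\|^2,
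\]
which is at most $C$ by Lemmas~\ref{block} and~\ref{bessel}.
\end{proof}

\subsection{Intervals with Little Decrease}
Fix $\varrho=10^{-4}$. We call an interval $[a,b)$ a \emph{leg} if $\|x_k-x_a\|_{x_a}\le2\varrho$ for $a\le k\le b$.

\begin{THM}\label{legs}
There is a constant $c_1>0$ such that, for every $m\ge2$, an interval $\mathcal A$ with at most $m$ elements and $R(\mathcal A)\le c_1/\sqrt{\log m}$ can be split into at most $2+\log_2\log_2m$ legs.
\end{THM}
\begin{proof}
Let $R_0=c_1/\sqrt{\log m}$. We take $c_1$ so small that $R_0\le\frac12\omega(\varrho/3)$. In particular, every step in $\mathcal A$ has local norm at most $\varrho/2$.

Starting from the first index $a$ of $\mathcal A$, cut at the first $b$ for which $\|x_b-x_a\|_{x_a}\ge\varrho$, and repeat from $b$. All the resulting parts are legs. Except possibly for the last, they are \emph{complete}, meaning that $\|x_b-x_a\|_{x_a}\ge\varrho$.

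Split a complete leg $A$ into blocks $A_1,\dots,A_N$, making each in turn as long as possible. By Lemma~\ref{block} and (\ref{hess}), $\varrho\le8\sum_j\sqrt{R(A_j)}\le8\sqrt{NR_0}$. Thus, for small $c_1$,
\begin{equation}\label{manyblocks}
N\ge c/R_0\ge2.
\end{equation}
For $j<N$, let $A_j^+$ be $A_j$ together with the next index, and let $A_j^-$ be $A_j^+$ without its first index. Since $A_j^+$ is not a block, $R(A_j^+)S(A_j^-)>\frac14$. The sets $A_j^-$ are disjoint subsets of $A$, and $\sum_jR(A_j^+)\le2R_0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Slower}
(N-1)^2\le8R_0S(A).
\end{equation}

Now let $A=[a,a')$ and $A'=[a',b)$ be consecutive complete legs, with $N$ and $N'$ blocks. We claim that $(N')^2\le N$. The points $x_a,\dots,x_b$ lie within $5\varrho$ of $x_a$ in the norm $\|\cdot\|_{x_a}$, so their local norms agree with this norm up to a factor $1.01$. Let $i\in\{a,a'\}$, and sum (\ref{energy}) over $[i,b)$ with $w=x_k-x_i$ and $w'=x_{k+1}-x_i$. The left sides add up to a nonnegative number, because $w=0$ when $k=i$. Hence Lemma~\ref{pump} gives
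\begin{equation}\label{past}
\sum_{i\le k<b}\frac{(g_k^T(x_k-x_i))^2}{\rho_k}\le\sum_{i\le k<b}\frac{(y_k^T(x_{k+1}-x_i))^2}{\gamma_k}\le C(N+N'+R_0\log^2m).
\end{equation}
Since $A$ is complete, each $k\in A'$ satisfies $\|x_k-x_i\|_{x_k}\ge\varrho/3$ for at least one $i\in\{a,a'\}$. For that $i$, inequality (\ref{downf}) at $x_k$ gives
\[
g_k^T(x_k-x_i)\ge\omega(\varrho/3)-(f_i-f_k)\ge\tfrac12\omega(\varrho/3).
\]
Adding the two instances of (\ref{past}), we find that $S(A')\le C(N+N'+R_0\log^2m)$. By (\ref{manyblocks}), $R_0^2\log^2m=c_1^4/R_0^2\le Cc_1^4(N')^2$. So (\ref{Slower}), applied to $A'$, yields
\[
(N')^2\le Cc_1(N+N')+Cc_1^4(N')^2.
\]
The constant $C$ does not depend on $c_1$, and the claim follows for small $c_1$.

The first complete leg has at most $m$ blocks and the last has at least $2$. By the claim, there are at most $1+\log_2\log_2m$ complete legs.
\end{proof}

\section{Adaptive BFGS}\label{bfgs}
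Recall that $K=\Phi(B_0,G_0)+n\ell_n(1+\Delta)$. Note that $n(1+\Delta)\le CK$.

\subsection{Global Superlinear Convergence}
We obtain a cheap reference sequence by freezing the Hessian on each leg.

\begin{LMA}\label{cheap}
For every $k\ge1$ there is a reference sequence of length $k$ and cost at most $k/500+CK$.
\end{LMA}
\begin{proof}
Let $m=(n+2)^2$, $R_0=c_1/\sqrt{\log m}$ and $L=2+\log_2\log_2m$. Split $[0,k)$ greedily with threshold $R_0$, and cut the parts further so that none has more than $m$ elements. This gives at most $1+4\Delta/R_0+k/m$ intervals. Each is either a singleton $\{j\}$ with $p_j>R_0$ or, by Theorem~\ref{legs}, a union of at most $L$ legs.

On the singletons put $P_j=G_j$. On a leg $[a,b)$ put $P_j=G_a$; by (\ref{hess}), $\dist(G_a,G_j)\le5\varrho$ for $a\le j\le b$. Put $P_k=G_k$. Then Lemma~\ref{step} gives
\begin{align*}
\sum_{j<k}\nu_j&\le5\varrho k+2\sqrt{2k\Delta}\le5\varrho k+\frac k{1000}+2000\Delta,\\
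\sum_{j<k}\theta_j&\le5\varrho L\Big(1+\frac{4\Delta}{R_0}+\frac km\Big)+\frac{4\Delta}{\sqrt{R_0}}.
\end{align*}
The last term accounts for the singletons, on which $2\sqrt{p_j}\le2p_j/\sqrt{R_0}$. Since $nL\le n(n+4)\le m$ and $L/R_0\le C\ell_n$, the lemma follows.
\end{proof}

\begin{THM}\label{global}
There is an absolute constant $C_1$ such that for all $k\ge C_1K$,
\[
\lambda_k\le\Big(\frac23\Big)^k\le\frac18,\qquad\Phi(B_k,G_k)\le CK,\qquad f_k-f_\ast\le\lambda_k^2\le\lambda_0^2\Big(\frac{CK}k\Big)^k.
\]
Moreover, $x_k\to x_\ast$ $Q$-superlinearly.
\end{THM}
\begin{proof}
Let $k_0=\lceil C_1K\rceil$ and $k\ge k_0$. If $C_1$ is large, the cost in Lemma~\ref{cheap} is at most $k/100$. Since $0.28e^{0.07}<\frac13$, Theorem~\ref{cost} gives $\lambda_k\le2(1+2\Delta)3^{-k/2}$. This implies the first claim for large $C_1$.

Take the reference sequence of length $k_0$ from Lemma~\ref{cheap}, and continue it by $P_j=G_j$ for $j\ge k_0$. This adds at most $\sum_{j\ge k_0}(2+2n)\lambda_j\le Cn$ to the cost. So for every $k\ge k_0$ the cost is at most $CK$, and the second and third claims follow from Theorem~\ref{cost} and Lemma~\ref{facts}.

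Along this infinite reference sequence, $\sum_j(\xi_j+\nu_j+\theta_j)<\infty$. By (\ref{sigdec}) and (\ref{change}), $\sigma_{k+1}(G_{k+1})/\sigma_k(G_k)\to0$. As $\Phi(B_k,G_k)$ is bounded, (\ref{compare}) gives $\lambda_{k+1}/\lambda_k\to0$. Finally, $x_k\to x_\ast$ by (\ref{downf}) at $x_\ast$, and $\lambda(x)/\|x-x_\ast\|_{x_\ast}\to1$ as $x\to x_\ast$.
\end{proof}

\subsection{\texorpdfstring{$n$}{n}-Step Quadratic Convergence}
Near the minimizer, the adaptive step is almost an exact line search. As in the asymptotic theory \cite{B,S}, one can then exploit the finite termination of BFGS on quadratics. The difficulty is to bound the constant, which we do with the potential.

\begin{THM}\label{nstep}
There is an absolute constant $C_2$ such that $\lambda_{k+n}\le e^{C_2K}\lambda_k^2$ for all $k\ge C_1K$.
\end{THM}
\begin{proof}
Keep $K$ fixed, and renumber the iterates so that $k$ becomes $0$. Let $\lambda=\lambda_0\le\frac18$, $P=G_0$ and $\sigma_j=\sigma_j(P)$. For $j\ge0$, the distance $r=\|x_j-x_0\|_{x_0}$ satisfies $\omega(r)\le\lambda r$, by (\ref{downf}) and $f_j\le f_0$. So $r\le3\lambda$. Also $p_j\le2(f_0-f_\ast)\le2\lambda^2$. It follows that $\eta_j$, $\dist(P,J_j)$ and the errors $\nu_j$ in Lemma~\ref{onestep} are all at most $C\lambda$. By (\ref{phidec}) and Theorem~\ref{global},
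\begin{equation}\label{budget}
\sum_{j=0}^n\xi_j\le CK,\qquad\Phi(B_n,P)\le CK.
\end{equation}

Consider the matrix $M$ with entries $M_{ij}=y_i^Ts_j/\sqrt{\gamma_i\gamma_j}$, $0\le i,j\le n$. It has unit diagonal and rank at most $n$, so it is not strictly diagonally dominant. Hence some off-diagonal entry has modulus at least $1/n$. We now bound these entries from above. Note that
\begin{equation}\label{sym}
|M_{ij}-M_{ji}|=\frac{|s_i^T(J_i-J_j)s_j|}{\sqrt{\gamma_i\gamma_j}}\le C\lambda.
\end{equation}

Write $|w|_j=\sqrt{w^TH_jw}$ and $\kappa_j=s_j^TB_js_j/\gamma_j$. Since $\gamma_j\le p_j$, we have $\gamma_j/\rho_j\le\kappa_j$. Fix $i$, and for $j>i$ define
\[
e_j=\frac{B_js_i-y_i}{\sqrt{\gamma_i}},\qquad\alpha_j=\frac{g_j^Ts_i}{\sqrt{\gamma_i}},\qquad F_j=|e_j|_j+\frac{|\alpha_j|}{\sqrt{\rho_j}}.
\]
The vector $\bar e=e_j-\alpha_jg_j/\rho_j=(\bar B_js_i-y_i)/\sqrt{\gamma_i}$ satisfies $|\bar e|_j\le F_j$ and $\bar e^Ts_j=-\sqrt{\gamma_j}M_{ij}$. Therefore
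\begin{equation}\label{MF}
|M_{ij}|\le\sqrt{\kappa_j}\,F_j.
\end{equation}
By (\ref{update}),
\[
e_{j+1}=\bar e+M_{ji}\,y_j/\sqrt{\gamma_j},\qquad\alpha_{j+1}=\alpha_j+\sqrt{\gamma_j}\,M_{ji}.
\]
Decompose $\bar e=\zeta+\beta g_j$ with $\zeta^TH_jg_j=0$. Then $|\zeta|_j\le F_j$ and $|\beta|\sqrt{\rho_j}\le F_j$. Since $\zeta^Ts_j=0$, (\ref{inverse}) gives $|\zeta|_{j+1}=|\zeta|_j$. Also $|y_j|_{j+1}=\sqrt{\gamma_j}$, so $|g_j|_{j+1}\le\sqrt{\rho_{j+1}}+\sqrt{\gamma_j}$. Consequently
\begin{align*}
|e_{j+1}|_{j+1}&\le\big(1+\sqrt{\rho_{j+1}/\rho_j}+\sqrt{\kappa_j}\big)F_j+|M_{ji}|,\\
|\alpha_{j+1}|/\sqrt{\rho_{j+1}}&\le\sqrt{\rho_j/\rho_{j+1}}\,\big(F_j+\sqrt{\kappa_j}\,|M_{ji}|\big).
\end{align*}
With (\ref{sym}) and (\ref{MF}), this gives
\[
F_{j+1}+\lambda\le\Gamma_j(F_j+\lambda),\qquad\Gamma_j=C(1+\kappa_j)\exp\Big(\frac12\Big|\log\frac{\rho_{j+1}}{\rho_j}\Big|\Big)\ge1.
\]
The same inequality holds for $j=i$ if we set $F_i=0$, because $e_{i+1}=0$ and $|\alpha_{i+1}|=(p_i-\gamma_i)/\sqrt{\gamma_i}\le2\eta_i\sqrt{\gamma_i}$. Applying (\ref{MF}) and (\ref{sym}) to the largest off-diagonal entry of $M$, we conclude that
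\begin{equation}\label{product}
\frac1n\le C\lambda(1+\kappa_n)\prod_{j<n}\Gamma_j.
\end{equation}

By (\ref{aux}), both $\log(1+\kappa_j)$ and $|\log(\rho_j/\sigma_j)|$ are at most $C+2\xi_j$. By (\ref{sigdec}), $\log(\sigma_{j+1}/\sigma_j)\le C+3\xi_j$. Using $|z|=2\max\{z,0\}-z$ and (\ref{budget}), we get
\[
\sum_{j<n}\Big|\log\frac{\rho_{j+1}}{\rho_j}\Big|\le\sum_{j<n}\Big|\log\frac{\sigma_{j+1}}{\sigma_j}\Big|+CK\le\log\frac{\sigma_0}{\sigma_n}+CK.
\]
So (\ref{product}) implies that $\sigma_n\le e^{CK}\lambda^2\sigma_0\le e^{CK}\lambda^4$. By (\ref{compare}) and (\ref{budget}), $\lambda_n^2\le Cg_n^TP^{-1}g_n\le e^{CK}\lambda^4$.
\end{proof}

Combining the last two theorems gives our main result.

\begin{THM}\label{main}
There is an absolute constant $C$ with the following property. Let $f$ be standard self-concordant and bounded below, and let $0<\varepsilon\le\frac12$. From any $x_0\in\DD$ and $B_0\succ0$, the adaptive BFGS method satisfies $f(x_k)-f_\ast\le\varepsilon$ for all
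\[
k\ge C\big(\Phi(B_0,G_0)+n\ell_n(1+\Delta)\big)+n\log_2\log_2(1/\varepsilon).
\]
\end{THM}
\begin{proof}
By Theorem~\ref{global}, there is an index $k_1$ with $C_1K\le k_1\le CK$ and $e^{C_2K}\lambda_{k_1}\le\frac12$. By Theorem~\ref{nstep} and induction, $e^{C_2K}\lambda_{k_1+jn}\le2^{-2^j}$ for all $j\ge0$. Take $j=\lceil\log_2\log_2(1/\varepsilon)\rceil$, and use $f_k-f_\ast\le\lambda_k^2$, the monotonicity of $f_k$, and $n\le CK$.
\end{proof}

\section{Lower Bounds}\label{lowersec}
We consider deterministic methods that are given $x_0$ and $G(x_0)$, and learn about $f$ through oracle calls. A call at $(x,h)$ returns $f(x)$, $g(x)$ and $G(x)h$, or reports that $x\notin\DD$. Adaptive BFGS with $B_0=G(x_0)$ is such a method. It makes two calls per iteration, and has $\Phi(B_0,G_0)=0$.

\begin{THM}\label{lower}
There are absolute constants $C,c>0$ with the following property. Let $n\ge9$, $\Delta\ge1$ and $0<\varepsilon\le\frac14$, and suppose that $\Theta=\Delta+\log\log(1/\varepsilon)\ge C\log n$. For every deterministic method, there are a standard self-concordant function $f$ of $n$ variables and a point $x_0$ with $f(x_0)-f_\ast\le\Delta$, such that none of the first $cn\Theta/\log n$ calls is made at a point $x\in\DD$ with $f(x)-f_\ast\le\varepsilon$.
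\end{THM}

We treat the cases $\Delta\ge\Theta/2$ and $\log\log(1/\varepsilon)\ge\Theta/2$ in the next two subsections. Both constructions repeat, at a sequence of scales, the resisting oracle of Nemirovski and Yudin \cite{NY} for the tridiagonal quadratic of \cite[\S2.1.2]{N}.

For $N\ge8$, let $T$ be the $N\times N$ tridiagonal matrix with diagonal entries $2$ and adjacent entries $-1$, and let $e_1$ be the first unit vector. Then $N^{-2}I\preceq T\preceq4I$ and $e_1^TT^{-1}e_1=N/(N+1)$. For an orthogonal matrix $O$ with columns $o_1=e_1,o_2,\dots,o_N$, put $T_O=OTO^T$ and $V_O=\operatorname{span}(o_1,\dots,o_{\lfloor N/2\rfloor})$.

\begin{LMA}\label{chain}
Suppose that a deterministic procedure submits $2\lfloor N/8\rfloor$ vectors in turn, and receives the product of each with $T_O$. Then for some $O$, all the submitted vectors lie in $V_O$.
\end{LMA}
\begin{proof}
Suppose that $o_1,\dots,o_{2j-1}$ have been chosen when the $j$th vector is submitted. Choose $o_{2j}$ so that this vector lies in $\operatorname{span}(o_1,\dots,o_{2j})$, and choose any unit vector $o_{2j+1}$ orthogonal to these. As $T$ is tridiagonal, the answer does not depend on the remaining columns.
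\end{proof}

\subsection{Dependence on the Initial Gap}
Let $N=n-1$, and write points as $(z,\tau)\in\RR^N\times(0,\infty)$. The domain will be a widening tube whose axis $\mu(\tau)\in\RR^N$ and cross-section $Q(\tau)\succ0$ change slowly. Define
\[
u(z,\tau)=\sqrt\tau-(z-\mu(\tau))^TQ(\tau)(z-\mu(\tau)),\qquad\DD=\{u>0\}.
\]
For a small constant $c_2$, we require $Q$ and $\mu$ to be smooth, with
\begin{equation}\label{slow}
\begin{aligned}
\tau^j\|Q^{-1/2}Q^{(j)}Q^{-1/2}\|&\le c_2&&(j=1,2,3),\\
\tau^j\|Q^{1/2}\mu^{(j)}\|&\le c_2\tau^{1/4}&&(j=2,3).
\end{aligned}
\end{equation}
To \emph{normalize at} $\bar\tau$ is to make the affine substitution
\[
\tau=\bar\tau\tilde\tau,\qquad z=\mu(\bar\tau)+(\tau-\bar\tau)\mu'(\bar\tau)+\bar\tau^{1/4}Q(\bar\tau)^{-1/2}\tilde z
\]
and divide $u$ by $\sqrt{\bar\tau}$. This preserves the form of $u$ and the conditions (\ref{slow}), and the new data satisfy $Q(1)=I$ and $\mu(1)=\mu'(1)=0$.

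\begin{LMA}\label{tube}
If $c_2$ is small enough, then $\DD$ is convex and $-200\log u$ is standard self-concordant on $\DD$.
\end{LMA}
\begin{proof}
Fix a point of $\DD$ and normalize at its last coordinate. It becomes $(z,1)$ with $\|z\|<1$, and $0<u\le1$ there. By (\ref{slow}), the second and third derivatives of $u$ at this point differ in norm by at most $Cc_2$ from those of $\sqrt\tau-\|z\|^2$. So for small $c_2$, the derivatives along any direction $h$ satisfy $-u''\ge\|h\|^2/8$ and $|u'''|\le\|h\|^3$. Put $F=-\log u$, $a=u'/u$ and $b=-u''/u$. Then $F''=a^2+b$ and, since $u\le1$,
\[
|F'''|\le2|a|^3+3|a|b+|u'''|/u\le2|a|^3+3|a|b+(8b)^{3/2}\le28(F'')^{3/2}.
\]
Thus $200F$ has a positive definite Hessian and satisfies the self-concordance inequality. It tends to infinity at the boundary of $\DD$.

The slices of $\DD$ are ellipsoids centered on a curve, so $\DD$ is path connected. Let $x(\theta)$, $0\le\theta\le1$, be a path in $\DD$. The set of $\theta$ for which the segment $[x(0),x(\theta)]$ lies in $\DD$ is open in $[0,1]$ and contains $0$. It is also closed: $u$ is concave on each such segment, so $u\ge\min\{u(x(0)),u(x(\theta))\}$ there, and this inequality passes to the limit. Hence $\DD$ is convex.
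\end{proof}

We now describe one \emph{phase} of the tube, on an interval $1\le\tau\le\Lambda$. Let $c_3$ be a small constant. Choose a smooth nondecreasing function $\psi(\tau)$ that vanishes near $\tau=1$, equals $\log(1+N^2)$ for $\tau\ge\Lambda_1$, and whose first three derivatives with respect to $\log\tau$ are bounded by $c_3$. This is possible with $\log\Lambda_1\le C\log N$. Fix a smooth function $\beta_0$ with $\beta_0(s)=0$ for $s\le1$ and $\beta_0(s)=s-2$ for $s\ge3$. Set
\begin{gather*}
\alpha=(1+N^{-2})e^{-\psi}-N^{-2},\qquad\beta(\tau)=c_3\beta_0(\tau/\Lambda_1),\\
Q=\alpha I+(1-\alpha)T_O,\qquad\mu=\beta\,T_O^{-1}e_1.
\end{gather*}
Thus the cross-section first changes from $I$ to $T_O$, and then the axis bends. We have $Q\succeq\frac12(\alpha+N^{-2})I$, $\tau^j|\alpha^{(j)}|\le Cc_3(\alpha+N^{-2})$ and $\|T_O^{-1/2}e_1\|\le1$. So (\ref{slow}) holds for small $c_3$.

The phase has two further properties. First, since $\alpha\beta=0$,
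\[
u=\sqrt\tau-\alpha\|z\|^2-(1-\alpha)z^TT_Oz+2\beta e_1^Tz-\beta^2\frac N{N+1}.
\]
Hence a call at $(z,\tau)$ with $1\le\tau\le\Lambda$ and direction $(h,h')\in\RR^N\times\RR$ can be answered from $T_Oz$ and $T_Oh$. Second, minimizing over $z\in V_O$ shows that for such $z$ and $\tau\ge\Lambda_1$,
\[
(z-\mu)^TQ(z-\mu)\ge\beta^2\Big(\frac N{N+1}-\frac{\lfloor N/2\rfloor}{\lfloor N/2\rfloor+1}\Big)\ge\frac{\beta^2}{2N}.
\]
We choose $\Lambda\ge4\Lambda_1$, with $\log\Lambda\le C\log N$, so that $\beta(\Lambda)^2>2N\sqrt\Lambda$. Then $\DD$ contains no point $(z,\Lambda)$ with $z\in V_O$. Since $\DD$ is convex and contains $(0,1)$, it contains no point $(z,\tau)$ with $z\in V_O$ and $\tau\ge\Lambda$, however the tube is continued subject to (\ref{slow}).

Start with $Q=I$ and $\mu=0$ for $\tau\le1$, and let $x_0=(0,1)$. For $j=0,\dots,m-1$, normalize at $\Lambda^j$ and append a phase with its own matrix $O$. Near both ends of a phase $Q$ is constant and $\mu$ is affine, so the pieces join smoothly. Beyond $\Lambda^m$, keep $Q$ constant and $\mu$ affine. In the original coordinates, let
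\[
f=200(-\log u+\tau/\tau_\ast),\qquad\tau_\ast=2e^2\Lambda^m.
\]
By Lemma~\ref{tube}, $f$ is standard self-concordant, and $G(x_0)$ does not depend on the matrices $O$.

We choose these matrices one at a time, spending $\lfloor N/8\rfloor$ calls on each phase. In the coordinates of the current phase, a call with $\tau\le1$ is answered from the earlier phases. A call with $1<\tau<\Lambda$ is answered from $T_Oz$ and $T_Oh$. A call with $\tau\ge\Lambda$ is declared to be outside $\DD$. In all three cases we submit $z$ and $h$ as in Lemma~\ref{chain}. The lemma provides an $O$ for which every submitted $z$ lies in $V_O$, and so all the answers are correct.

It follows that each of the first $m\lfloor N/8\rfloor$ calls is outside $\DD$ or has $\tau\le\Lambda^m$. The minimum of $f$ is attained on the axis at $\tau=\tau_\ast/2$, and equals $f_\ast=-100(1+m\log\Lambda)$. Since $f\ge-100\log\tau$, each of these calls that lies in $\DD$ has $f-f_\ast\ge100$. Finally, $f(x_0)-f_\ast\le Cm\log n$. Taking $m=\lfloor c\Delta/\log n\rfloor$ proves Theorem~\ref{lower} when $\Delta\ge\Theta/2$.

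\subsection{Dependence on the Accuracy}
Now let $N=n$. For a small constant $c_4$, put $a_0=c_4/2$ and $a_{j+1}=a_j^{2n+2}$. We construct standard self-concordant functions $\phi_j$ on $\RR^n$ with the following property. In suitable affine coordinates $z$, the function $\phi_j$ equals $\frac12\|z\|^2$ plus a constant on the set $\mathcal E_j=\{\|z\|\le a_j\}$; and when the method is run on $\phi_j$, neither $x_0$ nor any of the first $j\lfloor n/8\rfloor$ calls lies in $\mathcal E_j$. We begin with $\phi_0=\frac12\|x\|^2$ and a unit vector $x_0$.

Fix a smooth function $\chi$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Given $\phi_j$, put $\theta=c_4a_j$ and
\[
\phi_{j+1}=\phi_j+\theta\,\chi(\|z\|/a_j)\big(\tfrac12z^TT_Oz-a_je_1^Tz\big).
\]
The added term is supported in $\mathcal E_j$, and its $i$th derivative has norm at most $Cc_4a_j^{3-i}$ for $0\le i\le3$. So $\phi_{j+1}$ is standard self-concordant for small $c_4$, and the earlier answers are unchanged. A new call can be answered from $T_Oz$ and $T_Oh$. By Lemma~\ref{chain}, we may choose $O$ so that the next $\lfloor n/8\rfloor$ calls have $z\in V_O$.

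On the ball $\|z\|\le a_j/2$, the function $\phi_{j+1}$ is a quadratic with Hessian $I+\theta T_O$ and minimizer $z_\ast=\theta a_j(I+\theta T_O)^{-1}e_1$. We have $\|z_\ast\|\le a_j/4$, and Cramer's rule gives
\[
o_n^Tz_\ast=\frac{a_j\theta^n}{\det(I+\theta T)}\ge a_j(\theta/2)^n\ge a_j^{2n+1}>a_{j+1}.
\]
Hence the ellipsoid $\mathcal E_{j+1}=\{(z-z_\ast)^T(I+\theta T_O)(z-z_\ast)\le a_{j+1}^2\}$ lies in that ball and does not meet $V_O$. This completes the induction.

Let $f=\phi_m$. Then $f(x_0)-f_\ast\le\frac12+Cc_4\sum_ja_j^3\le1$. By convexity, $f-f_\ast\ge a_m^2/2$ outside $\mathcal E_m$. Since $a_m=a_0^{(2n+2)^m}$, this exceeds $\varepsilon$ for $m=\lfloor c\log\log(1/\varepsilon)/\log n\rfloor$. This proves Theorem~\ref{lower} when $\log\log(1/\varepsilon)\ge\Theta/2$, and completes its proof. \qed

\end{document}
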